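\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lft}{\mathsf{L}}
\newcommand{\rgt}{\mathsf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the length of principal series of $p$-adic $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $GL_n$ over a $p$-adic field has a complex principal series of length at least $(n!)^{1/3-o(1)}$. More precisely, for $n\geq k^3\log k$ we prove that the largest length of a principal series induced from at most $k$ distinct characters lies between $(ck)^n$ and $k^n$, where $c>0$ is an absolute constant.

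The same method gives the lower bound $(n!)^{1/2-o(1)}$ for the length of the space of locally constant functions on the flag variety, taken modulo a fixed prime. The proofs estimate graded characters at a root of unity by means of a Coulomb gas integral.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$ whose residue field has $q$ elements, and put $G_n=GL_n(F)$. Smooth complex characters $\chi_1,\ldots,\chi_n$ of $F^\times$ determine a principal series $\chi_1\times\cdots\times\chi_n$ of $G_n$, by normalized induction from the Borel subgroup $B_n$. Its irreducible subquotients were classified by Zelevinsky \cite{Zel}, and their multiplicities are dimensions of local intersection cohomology groups (see \cite{CG}). These descriptions give no evident estimate for the length of the representation. We are concerned with the growth of $\mathcal L(n)$, the largest length of a principal series of $G_n$.

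Two bounds are classical. When the $\chi_i$ are distinct the length is at most $2^{n-1}$, and this value is attained by the space $C^\infty(B_n\backslash G_n)$ of locally constant functions on the flag variety \cite{Zel}. In the other direction, the Iwahori-fixed vectors of an unramified principal series form the regular module of an algebra isomorphic to $\mathbb C[S_n]$. It follows that $\mathcal L(n)$ is at most the number of involutions in $S_n$, which is $(n!)^{1/2+o(1)}$.

Related multiplicities are known to be large: the leading Kazhdan--Lusztig coefficients of symmetric groups were recently shown to grow at least exponentially \cite{GLTV}. We have found no superexponential lower bound for $\mathcal L(n)$ in the published literature. Our first result gives such a bound, with exponent $1/3$. Throughout, $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

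\begin{theorem}\label{main-1}
For every $n\geq2$, some unramified principal series of $G_n$ has an irreducible subquotient of multiplicity at least $(cn/\log n)^{n/3}$. In particular,
\[
\mathcal L(n)\geq (n!)^{1/3-o(1)}.
\]
\end{theorem}

This is a consequence of a two-sided estimate. Let $\mathcal L(n,k)$ be the largest length of $\chi_1\times\cdots\times\chi_n$ when there are at most $k$ distinct characters among the $\chi_i$.

\begin{theorem}\label{main-2}
For all $k\geq2$ and $n\geq k^3\log k$,
\[
(ck)^n\leq \mathcal L(n,k)\leq k^n.
\]
\end{theorem}

The examples are explicit. Up to a small remainder, one takes the character $|\cdot|_F^{\,i}$ a number of times proportional to $i(k+1-i)$, for $i=1,\ldots,k$.

With modular coefficients the method gives a larger exponent, and it applies to the flag variety itself.

\begin{theorem}\label{main-3}
Let $\ell$ be a prime not dividing $q(q-1)$, and let $e$ be the order of $q$ modulo $\ell$. If $e$ divides $n$, then the representation $C^\infty(B_n\backslash G_n,\overline{\mathbb F}_\ell)$ has length at least
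\[
\left(\frac{cn}{e\log n}\right)^{n/2}.
\]
For fixed $F$ and $\ell$ and arbitrary $n\to\infty$, its length is at least $(n!)^{1/2-o(1)}$.
\end{theorem}

Let us outline the argument. The Iwahori-fixed space of an unramified principal series has dimension $n!$. Those of its composition factors that come from a cyclotomic Hecke algebra of small level have small dimension, so there must be many of them if they account for a fraction $C^{-n}$ of the space. To isolate them, we form an alternating sum of $2^n$ graded characters of principal series, in which all other factors cancel. This step rests on the dimension formula of Hu and Shi \cite{HS}, itself a consequence of the work of Kang and Kashiwara \cite{KK}.

It remains to show that the alternating sum is large at some point of the unit circle. Its coefficients are sums of products of sines. The same products form the kernel of the Kawai--Lewellen--Tye relation \cite{KLT,BDSV}, which expresses a positive integral over $\mathbb C^n$ through integrals over $\mathbb R^n$. Comparing the sizes of these integrals rules out substantial cancellation. Factorizations of this kind go back to Dotsenko and Fateev \cite{DF}, and the connection of the kernel with quantum groups and the Shapovalov form is known in the physics literature \cite{FW,FVW}. We prove the version that we need in full.

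We do not determine the growth of $\mathcal L(n)$ itself: the gap between the exponents $1/3$ and $1/2$ remains. We expect that nothing substantial is gained by using more than $n^{1/3}$ distinct characters.

\begin{conjecture}
$\mathcal L(n)=(n!)^{1/3+o(1)}$.
\end{conjecture}

\section{Notation and preliminaries}

\subsection{Generalities}
We write $\nu=|\cdot|_F$, denote normalized parabolic induction by $\times$, and write $\len(\pi)$ for the length of $\pi$. The composition factors of a product do not depend on the order of its terms. Since induction is exact and takes non-zero representations to non-zero ones,
\begin{equation}\label{super}
\len(\pi\times\pi')\geq\len(\pi)\len(\pi').
\end{equation}

For integers $a\leq b$, let $L([a,b])$ be the essentially square-integrable subrepresentation of $\nu^b\times\nu^{b-1}\times\cdots\times\nu^a$. Its minimal Jacquet module is $\nu^b\otimes\cdots\otimes\nu^a$. The irreducible subquotients of $\nu^{i_1}\times\cdots\times\nu^{i_n}$, where $i_r\in\mathbb Z$, are the Langlands quotients $L(\mathfrak m)$. Here $\mathfrak m$ runs over the multisegments, that is, multisets of segments $[a,b]$, whose union as a multiset is $\{i_1,\ldots,i_n\}$. If no segment of $\mathfrak m$ is linked to a segment of $\mathfrak m'$, then $L(\mathfrak m)\times L(\mathfrak m')$ is irreducible. We refer to \cite{Zel} for this theory.

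\subsection{Shuffles}\label{sec-shuffle}
Consider an alphabet, together with units $\beta(a,b)=\beta(b,a)$ of a commutative ring, indexed by pairs of letters. For words $\eta,\eta'$, let $\eta*\eta'$ be the following weighted sum of their shuffles. The weight of a shuffle is the product of $\beta(a,b)$ over all pairs in which a letter $b$ of $\eta'$ is placed before a letter $a$ of $\eta$. The product $*$ is associative. A product of $m$ single letters is the sum over all $m!$ reorderings, each weighted by the product of $\beta$ over its inversions.

Write $\beta(a,\eta)$ for the product of $\beta(a,b)$ over the letters $b$ of $\eta$. It depends only on the content of $\eta$, i.e.~on its multiset of letters. For a letter $a$ and a unit $\theta$, define a linear operator by
\begin{equation}\label{T1}
T_a^\theta(\eta)=\theta^{-1}\beta(a,\eta)^{-1}\,\eta*a-\theta\,a*\eta.
\end{equation}
Expanding the two products, we obtain
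\begin{equation}\label{T2}
T_a^\theta(\eta)=\sum_{\eta=\eta'\eta''}\left(\theta^{-1}\beta(a,\eta')^{-1}-\theta\beta(a,\eta')\right)\eta'a\eta''.
\end{equation}
For a complex linear combination $X$ of words, $\|X\|$ is the sum of the absolute values of its coefficients.

\subsection{Graded characters}\label{sec-graded}
Let $K$ be an algebraically closed field, and let $\xi\in K^\times$ have order $e\in\{2,3,\ldots,\infty\}$. Put $I=\mathbb Z/e\mathbb Z$, or $I=\mathbb Z$ when $e=\infty$. The Cartan matrix
\[
a_{ij}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1},\qquad i,j\in I,
\]
satisfies $a_{ii}=2$ and $|a_{ij}|\leq2$. It is positive semidefinite, since $\sum a_{ij}x_ix_j=\sum(x_i-x_{i+1})^2$.

Let $\bd=(d_i)_{i\in I}$ be a family of non-negative integers with sum $n$, and let $I^\bd$ be the set of words in which each letter $i$ occurs $d_i$ times. Let $H_n$ be the affine Hecke algebra of $GL_n$ over $K$ with parameter $\xi$. We identify a word $\bi=i_1\cdots i_n$ with the character $X_r\mapsto\xi^{i_r}$ of its Laurent polynomial subalgebra. The character of an $H_n$-module records the dimensions of its generalized weight spaces, and the characters of the simple modules are linearly independent \cite{GV}.

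In the $H_n$-module induced from $\bi\in I^\bd$, every word of $I^\bd$ has multiplicity $\bd!=\prod_id_i!$. Thus the multiplicity $m_S$ of a simple module $S$ in it depends only on $\bd$. We put
\[
\len(\bd)=\sum_Sm_S.
\]
For $K=\mathbb C$ and $\xi=q$, passing to Iwahori-fixed vectors gives $\len(\nu^{i_1}\times\cdots\times\nu^{i_n})=\len(\bd)$ \cite{Bor}. For $K=\overline{\mathbb F}_\ell$ and $\xi=q$, where $\ell\nmid q(q-1)$, the pro-order of the Iwahori subgroup is prime to $\ell$. The functor of fixed vectors is therefore exact and takes an irreducible representation to a simple module or to zero (see \cite{Vig}). In that case the length of the principal series is at least $\len(\bd)$.

By \cite{BK,Rou}, finite-dimensional $H_n$-modules with weights in $I^\bd$ are identified with the finite-dimensional modules of the quiver Hecke algebra $R(\bd)$ on which its polynomial generators are nilpotent. Generalized weight spaces become the images of idempotents $1_\bj$, $\bj\in I^\bd$. The algebra $R(\bd)$ is $\mathbb Z$-graded, and a finite-dimensional graded module $M$ has the graded character
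\[
\ch M=\sum_{\bj\in I^\bd}\dim_v(1_\bj M)\,\bj,
\]
with coefficients in $\mathbb Z_{\geq0}[v^{\pm1}]$. Each simple module $S$ has a grading, unique up to shift, which we fix. We will use the following known facts, in which $*$ is formed with $\beta(i,j)=v^{-a_{ij}}$.

\begin{enumerate}
\item[(A)] The graded characters $\ch S$ are linearly independent over $\mathbb Z[v^{\pm1}]$. For $\bi\in I^\bd$, the product $i_1*\cdots*i_n$ is the graded character of a module. Consequently
\[
i_1*\cdots*i_n=\sum_Sm_S^\bi(v)\ch S,\qquad m_S^\bi\in\mathbb Z_{\geq0}[v^{\pm1}],\quad m_S^\bi(1)=m_S.
\]
See \cite{KL,Rou}.

\item[(B)] Let $k$ be the number of $i$ with $d_i>0$, let $\lambda$ be a positive integer, and put $\Lambda=\lambda\sum_{d_i>0}\Lambda_i$, where the $\Lambda_i$ are the fundamental weights. The cyclotomic quotient $R^\Lambda(\bd)$ of $R(\bd)$ is a direct factor of a cyclotomic Hecke algebra of level $\lambda k$ \cite{BK}. The latter has dimension $(\lambda k)^nn!$ \cite{AK}.

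\item[(C)] For $\bi\in I^\bd$ and $w\in S_n$, let $w\bi$ be the word with $i_t$ in position $w(t)$, and put
\[
N(w,t)=\lambda-\sum_{r<t,\ w(r)<w(t)}a_{i_ri_t}.
\]
Then, up to a power of $v$,
\[
\ch\left(R^\Lambda(\bd)1_\bi\right)=\sum_{w\in S_n}\left(\prod_{t=1}^n\frac{v^{N(w,t)}-v^{-N(w,t)}}{v-v^{-1}}\right)w\bi.
\]
This is \cite[Theorem 1.1]{HS}, combined with the graded anti-involution that fixes the idempotents $1_\bj$.
\end{enumerate}

\section{Cyclotomic factors}

We keep the notation $\bd,n,k,\lambda$ of Section \ref{sec-graded}.

\begin{definition}
For $\bi\in I^\bd$, put
\[
\Theta_\bi(v)=T_{i_n}^{\theta}\cdots T_{i_1}^{\theta}(\emptyset),
\]
where $\emptyset$ is the empty word, $\theta=v^\lambda$ and $\beta(i,j)=v^{-a_{ij}}$.
\end{definition}

The two formulas for $T_a^\theta$ give complementary information about this element.

\begin{lemma}\label{expand}
We have $\Theta_\bi(v)=\sum_St_S(v)\ch S$, for Laurent polynomials $t_S$ with the following properties.
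\begin{enumerate}
\item If $|\zeta|=1$, then $|t_S(\zeta)|\leq2^nm_S$.
\item If $t_S\neq0$, then $(\dim S)^2\leq(\lambda k)^nn!$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{T1}, $\Theta_\bi(v)$ is a sum of $2^n$ terms of the form $\pm v^{h}\,j_1*\cdots*j_n$, with $h\in\mathbb Z$ and $\bj\in I^\bd$. By (A), it has an expansion of the stated form. Since $|m_S^\bj(\zeta)|\leq m_S$ on the unit circle, (1) follows.

On the other hand, iterating \eqref{T2} gives
\[
\Theta_\bi(v)=\sum_{w\in S_n}\left(\prod_{t=1}^n\left(v^{-N(w,t)}-v^{N(w,t)}\right)\right)w\bi.
\]
By (C), this is a multiple of the graded character of an $R^\Lambda(\bd)$-module. Linear independence shows that $t_S=0$ unless $S$ is a simple $R^\Lambda(\bd)$-module. For such $S$ we have $(\dim S)^2\leq\dim R^\Lambda(\bd)$, and (B) gives (2).
\end{proof}

\begin{proposition}\label{algebraic}
For every $\bi\in I^\bd$ and every $\zeta\in\mathbb C$ with $|\zeta|=1$,
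\[
\|\Theta_\bi(\zeta)\|\leq2^n\sqrt{(\lambda k)^nn!}\;\len(\bd).
\]
\end{proposition}

\begin{proof}
The value of $\ch S$ at $v=\zeta$ has norm at most $\dim S$. Now apply Lemma \ref{expand} and sum over $S$.
\end{proof}

\section{Coulomb integrals}

In this section we assume that
\begin{equation}\label{hyp}
n\geq2,\qquad\lambda\geq32,\qquad 0\leq\sum_ja_{ij}d_j\leq\frac\lambda8\quad\text{whenever }d_i>0.
\end{equation}
We put
\[
\gamma=\frac2{3\lambda}\leq\frac1{48},\qquad\zeta=\exp(\pi\ii\gamma).
\]
Our aim is a lower bound for $\max_\bi\|\Theta_\bi(\zeta)\|$.

Fix a word $g_1\cdots g_n\in I^\bd$. Write $\alpha_{rt}=a_{g_rg_t}$ and $b_r=\sum_{t=1}^n\alpha_{rt}$. The matrix $(\alpha_{rt})$ is positive semidefinite, and \eqref{hyp} says that $0\leq\gamma b_r\leq1/12$. For $z\in\mathbb C^n$, put
\[
\Phi(z)=\prod_{r=1}^n|z_r|^{-2/3}|z_r-1|^{-2/3}\prod_{r<t}|z_r-z_t|^{\gamma\alpha_{rt}},\qquad J=\int_{\mathbb C^n}\Phi^2.
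\]
Integrals are taken with respect to Lebesgue measure unless another measure is shown. We ignore the null set of points at which two of $0,1,z_1,\ldots,z_n$ coincide, and do the same in $\mathbb R^n$.

\subsection{Estimates}
Write $\la z\ra=(1+|z|^2)^{1/2}$ for $z\in\mathbb C$, and let
\[
\rho(z,z')=\frac{|z-z'|}{\la z\ra\la z'\ra}\leq1
\]
be the chordal distance. For $z\in\mathbb C^n$, put $\rho_r(z)=\min_{t\neq r}\rho(z_r,z_t)$. Since $\sum_{t\neq r}\alpha_{rt}=b_r-2$,
\begin{equation}\label{chordal}
\Phi(z)=\prod_{r<t}\rho(z_r,z_t)^{\gamma\alpha_{rt}}\prod_r|z_r|^{-2/3}|z_r-1|^{-2/3}\la z_r\ra^{\gamma(b_r-2)}.
\end{equation}
Let $\mu_1$ be the probability measure on $\mathbb R$ with density $\pi^{-1}\la u\ra^{-2}$, and $\mu_2$ the one on $\mathbb C$ with density $\pi^{-1}\la z\ra^{-4}$. Under stereographic projection these are the uniform measures on a circle and on a sphere.

The next two lemmas are variants of standard tools for the Coulomb gas: Onsager's inequality \cite{Ons} and the nearest-neighbour estimate of Gunson and Panta \cite{GP}.

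\begin{lemma}\label{onsager}
We have $\prod_{r<t}\rho(z_r,z_t)^{\alpha_{rt}}\leq(3n)^n\prod_r\rho_r(z)^{-1}$.
\end{lemma}

\begin{proof}
Put
\[
\kappa_{rt}=1-\rho(z_r,z_t)^2=\frac{|1+z_r\bar z_t|^2}{\la z_r\ra^2\la z_t\ra^2},\qquad Q_r=\left\lceil n\rho_r(z)^{-2}\right\rceil.
\]
The matrix $(\kappa_{rt})$ is the entrywise product of a Gram matrix and its conjugate. By the Schur product theorem, $(\alpha_{rt}\kappa_{rt}^m)$ is positive semidefinite for every $m\geq1$. Sum its entries over the indices $r,t$ with $Q_r,Q_t\geq m$, divide by $m$, and sum over $m$. This gives
\[
0\leq\sum_{r,t}\alpha_{rt}\sum_{m=1}^{\min(Q_r,Q_t)}\frac{\kappa_{rt}^m}m.
\]
For $r=t$, the inner sum is at most $1+\log(2n)-2\log\rho_r(z)$. For $r\neq t$, the full series sums to $-2\log\rho(z_r,z_t)$. Since $Q=\min(Q_r,Q_t)\geq n/(1-\kappa_{rt})$, the omitted tail is at most $1/(Q(1-\kappa_{rt}))\leq1/n$. As $|\alpha_{rt}|\leq2$, the tails contribute at most $2n$ in absolute value. Hence
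\[
4\sum_{r<t}\alpha_{rt}\log\rho(z_r,z_t)\leq4n+2n\log(2n)-4\sum_r\log\rho_r(z).
\]
The claim follows, because $\exp(1)\sqrt{2n}\leq3n$ for $n\geq2$.
\end{proof}

\begin{lemma}\label{neighbour}
For $\mu\in\{\mu_1,\mu_2\}$ and $0\leq s\leq1/4$, we have $\int\prod_r\rho_r^{-s}\,d\mu^n\leq(Cn)^{4sn}$.
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to take $s=1/4$. For almost every $z$ the distances $\rho(z_r,z_t)$, $r<t$, are distinct. Let $f(r)$ be the index of the point nearest to $z_r$. The edges $\{r,f(r)\}$ form a forest, since the longest edge of a cycle could not be the shortest edge at either of its ends. Each edge arises from at most two values of $r$, and $\rho\leq1$. Thus $\prod_r\rho_r^{-1/4}$ is at most the product of $\rho(z_r,z_t)^{-1/2}$ over the edges of the forest.

By rotation invariance, $\int\rho(z,z')^{-1/2}\,d\mu(z)$ is a finite constant independent of $z'$. Integrating out one leaf at a time, we see that each forest contributes at most $C^n$. There are at most $n^n$ maps $f$.
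\end{proof}

\begin{lemma}\label{majorant}
There is a symmetric function $\Psi$ on $\mathbb R^n$ such that $\Phi(z)\leq\Psi(\re z)$ for $z\in\mathbb C^n$, and
\[
Z:=\int_{\mathbb R^n}\Psi\leq C^nn^{5\gamma n}.
\]
Moreover, $\exp(-n/24)\leq J<\infty$.
\end{lemma}

\begin{proof}
Put $\psi(z)=(|z|^{-2/3}+|z|^{-7/12})|z-1|^{-2/3}$. We have $\la z\ra^{\gamma b_r}\leq1+|z|^{1/12}$. So \eqref{chordal} and Lemma \ref{onsager} give
\begin{equation}\label{phi-bound}
\Phi(z)\leq(3n)^{\gamma n}\prod_r\left(\la z_r\ra^2\rho_r(z)\right)^{-\gamma}\psi(z_r).
\end{equation}
Let $u=\re z$ and $D=|z_r-z_t|$. From $\la z_t\ra\leq\la z_r\ra+D$ and $D\geq|u_r-u_t|$ we get
\[
\la z_r\ra^2\rho(z_r,z_t)\geq\frac D{1+D}\geq\frac12\min(1,D)\geq\frac12\rho(u_r,u_t).
\]
Also $\psi(z_r)\leq\psi(u_r)$. We may therefore take
\[
\Psi(u)=(6n)^{\gamma n}\prod_r\rho_r(u)^{-\gamma}\psi(u_r).
\]

The function $\psi$ has singularities of order $2/3$ at $0$ and $1$, and it is $O(|z|^{-5/4})$ at infinity. Hence
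\[
\psi(u)\la u\ra^2\in L^{5/4}(\mu_1),\qquad\psi(z)^2\la z\ra^4\in L^{5/4}(\mu_2).
\]
H\"older's inequality with exponents $5$ and $5/4$, followed by Lemma \ref{neighbour}, gives
\[
Z\leq(6n)^{\gamma n}C^n\left(\int\prod_r\rho_r^{-5\gamma}\,d\mu_1^n\right)^{1/5}\leq C^nn^{5\gamma n}.
\]
The same argument applies to the square of \eqref{phi-bound} and to $\mu_2$, since $10\gamma<1/4$. It shows that $J<\infty$.

For the lower bound, the inequalities $|z|\leq\la z\ra$, $|z-1|\leq\sqrt2\la z\ra$ and $b_r\geq0$ give
\[
\pi\,|z|^{-4/3}|z-1|^{-4/3}\la z\ra^{4+2\gamma(b_r-2)}\geq1.
\]
By \eqref{chordal}, it follows that $J\geq\int\prod_{r<t}\rho(z_r,z_t)^{2\gamma\alpha_{rt}}\,d\mu_2^n$. Under $\mu_2^n$, each $\rho(z_r,z_t)^2$ is uniformly distributed on $[0,1]$, so its logarithm has mean $-1$. Jensen's inequality now gives
\[
\log J\geq-\gamma\sum_{r<t}\alpha_{rt}=-\frac\gamma2\sum_r(b_r-2)\geq-\frac n{24}.\qedhere
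\]
\end{proof}

\subsection{Factorization}
We follow the contour rotation of \cite{DF,KLT}, with Lemma \ref{majorant} supplying the justification.

Adjoin to $I$ two letters $\lft$ and $\rgt$, which will mark the points $0$ and $1$. Define symmetric exponents by
\[
s(i,j)=\gamma a_{ij},\qquad s(i,\lft)=s(i,\rgt)=-\tfrac23,\qquad i,j\in I,
\]
and let $s$ vanish on pairs of new letters. Until the end of this section, shuffles are formed with $\beta(a,b)=\exp(-\pi\ii s(a,b))$. Thus
\begin{equation}\label{phases}
\beta(i,j)=\zeta^{-a_{ij}},\qquad\beta(i,\lft)=\zeta^\lambda.
\end{equation}

Put $g_0=\lft$, $g_{n+1}=\rgt$ and $s_{rt}=s(g_r,g_t)$. We extend every $u\in\mathbb R^n$ by $u_0=0$ and $u_{n+1}=1$. For $u,u'\in\mathbb R^n$, let $\epsilon(u,u')$ be the product of $\beta(g_r,g_t)$ over the pairs $0\leq r<t\leq n+1$ with $(u_r-u_t)(u'_r-u'_t)<0$.

\begin{lemma}\label{rotate}
We have
\[
(2\ii)^nJ=\int_{\mathbb R^n}\int_{\mathbb R^n}\epsilon(u,u')\Phi(u)\Phi(u')\,du'\,du.
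\]
\end{lemma}

\begin{proof}
Extend $x,y\in\mathbb R^n$ by $x_0=0$, $x_{n+1}=1$ and $y_0=y_{n+1}=0$. For $\im\tau>0$, put
\[
f_\tau(x,y)=\prod_{0\leq r<t\leq n+1}\left((x_r-x_t)^2-\tau^2(y_r-y_t)^2\right)^{s_{rt}},
\]
using principal branches. For almost every $(x,y)$, none of the bases meets $(-\infty,0]$ as $\tau$ varies. So $f_\tau(x,y)$ is holomorphic in $\tau$.

We have $|f_\tau(x,y)|=\Phi(x+\tau y)\Phi(x-\tau y)$. By the Cauchy--Schwarz inequality,
\[
\int|f_\tau|\,dx\,dy\leq(\im\tau)^{-n}J.
\]
This bound is locally uniform in $\tau$. Together with the mean value inequality on small discs, it provides an integrable majorant of $f_\tau$ near each $\tau$. Hence $\tau^n\int f_\tau\,dx\,dy$ is holomorphic in the upper half-plane. For purely imaginary $\tau$ we have $f_\tau(x,y)=\Phi(x+\tau y)^2$, and this function takes the value $\ii^nJ$. It is therefore constant.

Now take $\tau=1+\ii\varepsilon$ with $\varepsilon\downarrow0$, and put $u=x+y$, $u'=x-y$. Each base tends to $(u_r-u_t)(u'_r-u'_t)$ from the lower half-plane, apart from the base of the pair $(0,n+1)$, which equals $1$. So $f_\tau\to\epsilon(u,u')\Phi(u)\Phi(u')$ almost everywhere. By Lemma \ref{majorant}, $|f_\tau|\leq\Psi(u)\Psi(u')$. Dominated convergence and $dx\,dy=2^{-n}du\,du'$ finish the proof.
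\end{proof}

A \emph{chamber} is a subset of $\mathbb R^n$ defined by fixing the relative order of $u_0,\ldots,u_{n+1}$. Its \emph{type} is the word obtained by listing the letters $g_r$ in increasing order of $u_r$. The types are the words in $g_0,\ldots,g_{n+1}$ in which $\lft$ precedes $\rgt$, and each type belongs to $\bd!$ chambers.

For a type $\eta$, let $A(\eta)$ be the integral of $\Phi$ over a chamber of type $\eta$. By symmetry, it does not depend on the chamber. Put $A(\eta)=0$ when $\rgt$ precedes $\lft$, and extend $A$ linearly. For a type $\eta=\eta_1\cdots\eta_{n+2}$, put
\[
A'(\eta)=A(\eta_1*\cdots*\eta_{n+2}).
\]
By the description of a product of single letters in Section \ref{sec-shuffle}, for every $u$ in a chamber of type $\eta$ we have
\begin{equation}\label{inner}
A'(\eta)=\int_{\mathbb R^n}\epsilon(u,u')\Phi(u')\,du'.
\end{equation}

\begin{lemma}\label{vanish}
If a type $\eta$ begins or ends with a letter of $I$, then $A'(\eta)=0$.
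\end{lemma}

\begin{proof}
Take $u$ as in \eqref{inner}, and suppose that the smallest of $u_0,\ldots,u_{n+1}$ is $u_r$, with $1\leq r\leq n$. Fix the coordinates $u'_t$ for $t\neq r$. The part of the integrand that depends on $u'_r$ is the boundary value at $z=u'_r$ of
\[
\prod_{0\leq t\leq n+1,\ t\neq r}(u'_t-z)^{s_{rt}},
\]
which is holomorphic in the upper half-plane. Every exponent is greater than $-1$, and their sum is $-4/3+\gamma(b_r-2)<-1$. By Cauchy's theorem, the integral over $u'_r$ vanishes. Since $\Phi$ is integrable on $\mathbb R^n$, Fubini's theorem gives $A'(\eta)=0$.

If $u_r$ is the largest coordinate, use $\prod_{t\neq r}(z-u'_t)^{s_{rt}}$ in the lower half-plane instead.
\end{proof}

\begin{proposition}\label{analytic}
Under the assumption \eqref{hyp}, there is $\bi\in I^\bd$ with
\[
\|\Theta_\bi(\zeta)\|\geq c^n\,n^{-7n/\lambda}\,n!.
\]
\end{proposition}

\begin{proof}
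By Lemmas \ref{rotate} and \ref{vanish} and by \eqref{inner},
\begin{equation}\label{klt}
(2\ii)^nJ=\bd!\sum_{\bi\in I^\bd}A(\lft\bi\rgt)\,A'(\lft\bi\rgt).
\end{equation}

Fix $\bi$, and consider $X=T^1_{i_n}\cdots T^1_{i_1}(\lft)$. In \eqref{T2} with $\theta=1$, an insertion at the beginning of a word has coefficient zero. By \eqref{phases}, for every other insertion the initial letter $\lft$ plays the role of $\theta=\zeta^\lambda$. Thus $X$ is the concatenation $\lft\,\Theta_\bi(\zeta)$.

Next, expand $X*\rgt$ using \eqref{T1}. One term is $\lft*i_1*\cdots*i_n*\rgt$, with a coefficient of absolute value $1$. Every other term is a multiple of a product of single letters that begins with a letter of $I$ and ends with $\rgt$. By Lemma \ref{vanish}, $A$ vanishes on these terms. Therefore
\[
|A'(\lft\bi\rgt)|=\left|A\big((\lft\,\Theta_\bi(\zeta))*\rgt\big)\right|.
\]

For $\bj\in I^\bd$, the number $|A((\lft\bj)*\rgt)|$ is at most the integral of $\Phi$ over a region in which the relative order of $u_1,\ldots,u_n$ is fixed. As $\Phi\leq\Psi$ and $\Psi$ is symmetric, it is at most $Z/n!$. Hence
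\[
|A'(\lft\bi\rgt)|\leq\|\Theta_\bi(\zeta)\|\,Z/n!.
\]
We also have $\bd!\sum_\bi A(\lft\bi\rgt)\leq\int_{\mathbb R^n}\Phi\leq Z$. Substituting both bounds in \eqref{klt}, we find
\[
\max_{\bi\in I^\bd}\|\Theta_\bi(\zeta)\|\geq2^nJZ^{-2}\,n!.
\]
The claim follows from Lemma \ref{majorant}, since $10\gamma<7/\lambda$.
\end{proof}

\section{Length estimates}

All our lower bounds come from the following statement, which is valid for any $K$ and $\xi$ as in Section \ref{sec-graded}.

\begin{proposition}\label{lower}
Suppose that $\bd$ has $k$ non-zero entries, whose sum is $n$, and that the integer $\lambda$ satisfies \eqref{hyp}. Then
\[
\len(\bd)\geq c^n\,n^{-7n/\lambda}\left(\frac n{\lambda k}\right)^{n/2}.
\]
\end{proposition}

\begin{proof}
Combine Propositions \ref{algebraic} and \ref{analytic}, and use $n!\geq n^n\exp(-n)$.
\end{proof}

For the upper bound we detect each irreducible representation in its Jacquet module by grouping its segments according to their beginnings, as Gurevich does in \cite[Section 4]{Gur}.

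\begin{lemma}\label{upper}
For all $n,k\geq1$, we have $\mathcal L(n,k)\leq k^n$.
\end{lemma}

\begin{proof}
Split the set of inducing characters into maximal strings $\{\chi\nu,\chi\nu^2,\ldots,\chi\nu^{h}\}$. A product of irreducible representations supported on different strings is irreducible, so the length is multiplicative over the strings. After a twist, it suffices to treat $\pi=\nu^{i_1}\times\cdots\times\nu^{i_n}$ with $1\leq i_r\leq k$. Let $\bd$ be the content of $i_1\cdots i_n$.

For a finite-length representation $\sigma$ of $G_n$, write $\sigma[\bj]$ for the multiplicity of $\nu^{j_1}\otimes\cdots\otimes\nu^{j_n}$ in its minimal Jacquet module. To a matrix $P=(p_{ai})_{1\leq a,i\leq k}$ of non-negative integers with sum $n$, attach the word
\[
\bj_P=\bj_1\cdots\bj_k,\qquad\bj_a=k^{p_{ak}}\cdots2^{p_{a2}}1^{p_{a1}},
\]
where exponents denote repetition of a letter. Put
\[
\phi(\sigma)=\sum_P\frac{\sigma[\bj_P]}{\prod_{a,i}p_{ai}!}.
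\]
The function $\phi$ is additive on exact sequences. We have $\pi[\bj]=\bd!$ for every $\bj$ of content $\bd$, and $\pi[\bj]=0$ otherwise. So the multinomial theorem gives $\phi(\pi)=\prod_ik^{d_i}=k^n$. It remains to prove that $\phi(\sigma)\geq1$ for every irreducible subquotient $\sigma=L(\mathfrak m)$ of $\pi$.

Let $\mathfrak m_a$ consist of the segments of $\mathfrak m$ that begin at $a$. They are pairwise unlinked, so $L(\mathfrak m_a)$ is the product of the corresponding representations $L([a,b])$. By the Langlands classification, $\sigma$ embeds in $L(\mathfrak m_1)\times\cdots\times L(\mathfrak m_k)$. Hence $L(\mathfrak m_1)\otimes\cdots\otimes L(\mathfrak m_k)$ is a quotient of a Jacquet module of $\sigma$.

Let $p_{ai}$ be the number of segments of $\mathfrak m_a$ that contain $i$. By the geometric lemma, the semisimplified minimal Jacquet module of $L(\mathfrak m_a)$ is the sum of all shuffles of the decreasing words of its segments. Exactly $\prod_ip_{ai}!$ of these shuffles give $\bj_a$. Thus $\sigma[\bj_P]\geq\prod_{a,i}p_{ai}!$, and $\phi(\sigma)\geq1$.
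\end{proof}

\begin{corollary}[Theorem \ref{main-2}]\label{cor-k}
If $k\geq2$ and $n\geq k^3\log k$, then $(ck)^n\leq\mathcal L(n,k)\leq k^n$. The lower bound is attained by a product of characters from $\{\nu,\nu^2,\ldots,\nu^k\}$.
\end{corollary}

\begin{proof}
Only the lower bound remains. Put $V=k(k+1)(k+2)/6$, so that $V\leq k^3/2$. Let $M=\lfloor n/V\rfloor$ and $n_0=MV$. Then $M\geq\lfloor2\log k\rfloor\geq\log k$.

Take $K=\mathbb C$, $\xi=q$, $\lambda=32M$, and
\[
d_i=Mi(k+1-i)\quad\text{for }1\leq i\leq k,\qquad d_i=0\quad\text{otherwise}.
\]
The sum of the $d_i$ is $n_0$, and $2d_i-d_{i-1}-d_{i+1}=2M$ for $1\leq i\leq k$. So \eqref{hyp} holds with $n_0$ in place of $n$. Furthermore,
\[
\frac{n_0}{\lambda k}\geq\frac{k^2}{192},\qquad\frac{7\log n_0}\lambda\leq\frac{7(\log M+3\log k)}{32M}<1.
\]
Proposition \ref{lower} gives $\len(\bd)\geq(ck)^{n_0}$, where we may assume that $c\leq1$.

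Multiply the corresponding principal series by $n-n_0$ copies of $\nu$. By \eqref{super}, the length does not decrease. Finally, $n-n_0<V\leq n/\log k$, so $k^{n_0}\geq k^n\exp(-n)$.
\end{proof}

\begin{corollary}[Theorem \ref{main-1}]
For $n\geq2$, some unramified principal series of $G_n$ has an irreducible subquotient of multiplicity at least $(cn/\log n)^{n/3}$.
\end{corollary}

\begin{proof}
By decreasing $c$, we may assume that $n$ is large. Apply Corollary \ref{cor-k} with $k=\lfloor(n/\log n)^{1/3}\rfloor$. We obtain a product $\pi$ of powers of $\nu$ whose length is at least $(cn/\log n)^{n/3}$.

Given a subquotient $L(\mathfrak m)$ of $\pi$, list the segments of $\mathfrak m$ in weakly increasing order of their beginnings. Each segment then begins at the smallest point of the support left over by the earlier ones. So $\mathfrak m$ is determined by the sequence of lengths of its segments, which is a composition of $n$. Thus $\pi$ has at most $2^{n-1}$ distinct irreducible subquotients, and one of them has multiplicity at least $2^{-n}\len(\pi)$.
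\end{proof}

\begin{corollary}[Theorem \ref{main-3}]
Suppose that $\ell\nmid q(q-1)$ and that $q$ has order $e$ modulo $\ell$. The length of $C^\infty(B_n\backslash G_n,\overline{\mathbb F}_\ell)$ is at least $(cn/(e\log n))^{n/2}$ when $e\mid n$. For fixed $e$ and arbitrary $n\to\infty$, it is at least $(n!)^{1/2-o(1)}$.
\end{corollary}

\begin{proof}
The representation is an unramified twist of $\nu\times\nu^2\times\cdots\times\nu^n$ over $K=\overline{\mathbb F}_\ell$. Suppose that $e\mid n$. By Section \ref{sec-graded}, its length is at least $\len(\bd)$, where $\xi=q$ and $d_i=n/e$ for all $i\in\mathbb Z/e\mathbb Z$. Here $\sum_ja_{ij}d_j=0$ for every $i$. Proposition \ref{lower}, with $k=e$ and $\lambda=32\lceil\log n\rceil$, gives the first claim.

For general $n$, apply the first claim to $e\lfloor n/e\rfloor$ and use \eqref{super}, which also holds over $\overline{\mathbb F}_\ell$.
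\end{proof}

\end{document}
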